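\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Noncrossing chords and matroid subdivisions]{From noncrossing chords to matroidal blade arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of N. Early: copies of the blade $((1,2,\ldots,n))$, placed at vertices of the hypersimplex $\Delta_{k,n}$, cut it into matroid (indeed positroid) polytopes exactly when the corresponding $k$-element subsets are weakly separated. We record the inequalities that are tight along an edge of the subdivision as chords of a circle. The edge fails to be parallel to a root only when two of these chords, from different connected components, cross; subtracting two partial sum functions turns such a crossing into a violation of weak separation. For the converse we write down the midpoint of a bad edge. There is no induction, and all the blades are treated at once.
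\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the polytopes into which a hypersimplex
$$\Delta_{k,n}=\{x\in[0,1]^n: x_1+\cdots+x_n=k\}$$
is cut by an arrangement of \emph{blades}. The blade $((1,2,\ldots,n))$, which is due to A.~Ocneanu, consists of the walls of a complete fan with $n$ cyclically symmetric maximal cones. Early \cite{Early} placed copies of it at vertices $e_{I_1},\ldots,e_{I_m}$ of $\Delta_{k,n}$. He discovered that the resulting chambers are all matroid polytopes if and only if $I_1,\ldots,I_m$ are weakly separated in the sense of Leclerc and Zelevinsky \cite{LZ}. Our purpose is to derive this equivalence directly from the definitions.

\subsection{Motivation and Earlier Work}

The proof in \cite{Early} has five stages. The subdivision induced by one blade is identified with a multi-split, with an appeal to Schr\"oter's classification. A rule is found for restricting a blade to a facet $x_j=1$. Pairs of blades on $\Delta_{2,n}$ are handled by the known compatibility criterion for splits. Pairs on $\Delta_{k,n}$ are handled by induction on $k$, using a local test for matroid polytopes drawn from work of Maurer. Finally, a study of octahedral faces leads from pairs to collections.

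The theorem has since been quoted and built upon in work on the positive tropical Grassmannian \cite{EarlyWeighted,EarlyLam,KLZ1}. Koshevoy, Li and Zhang \cite{KLZ2} obtain an analogue for the cube, in the framework of Schubert matroid rank functions, discrete convex analysis and Mirkovi\'c--Vilonen polytopes.

The argument below needs none of the five stages and none of this later theory. Its one input from matroid theory is the description of matroid polytopes by their edges \cite{GGMS}, which is often taken as their definition, as it is in \cite{EarlyWeighted}.

The tools themselves are familiar. Partial sums are the usual coordinates for alcoved polytopes \cite{LP1}, and blades are known to be tropical hyperplanes after a linear change of variables \cite{Early}. Seen this way, our sets $M_I(x)$ are the \emph{types} of Develin and Sturmfels \cite{DS}, Lemma \ref{lem:faces}(1) is a version of their formula for the dimension of a cell, and the point in Lemma \ref{lem:pair}(2) lies on a tropical line segment. That faces of positroid polytopes are governed by noncrossing structures is a theme of Ardila, Rinc\'on and Williams \cite{ARW}, and of Lam and Postnikov \cite{LP2}, who label the vertices of a generic simple polypositroid by noncrossing trees. What we add is Lemma \ref{lem:pair}, which says that weak separation is exactly the condition that prevents disjoint types from crossing.

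\subsection{Summary of Results}

Section \ref{sec:blades} contains the definitions. The proof consists of Lemma \ref{lem:faces}, which reads the vertices and edges of a chamber from a graph, and Lemma \ref{lem:pair}, on pairs of subsets. They are combined in Theorem \ref{thm:main}, which is Early's theorem in full. Section \ref{sec:one} is not needed for this. There we recover the other principal result of \cite{Early}, the description of the multi-split induced by a single blade.

\section{Blades and partial sums}\label{sec:blades}

Fix $1\le k\le n-1$. We draw $[n]=\{1,\ldots,n\}$ on a circle and read indices modulo $n$. For $a\ne b$, let $(a,b]$ be the cyclic interval $\{a+1,\ldots,b\}$. Write $x_S=\sum_{i\in S}x_i$ and $e_S=\sum_{i\in S}e_i$, and put $\mathcal H_{r,n}=\{x\in\mathbb R^n:x_{[n]}=r\}$. Interiors and boundaries are taken inside these hyperplanes.

\begin{defn}[Ocneanu, see \cite{Early}]
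For $a\in[n]$, the \emph{plate} $\Pi_a=[a+1,a+2,\ldots,a]$ is the cone
$$\Pi_a=\{v\in\mathcal H_{0,n}: v_{(a,b]}\ge0\text{ for all }b\ne a\}.$$
The \emph{blade} $((1,2,\ldots,n))$ is the union of the boundaries of $\Pi_1,\ldots,\Pi_n$. Its translate by $e_I$, for $I\in\binom{[n]}{k}$, is denoted $\beta_I$.
\end{defn}

To $v\in\mathcal H_{0,n}$ we attach the function $\widehat v(a)=v_1+\cdots+v_a$ on $[n]$. Because the coordinates of $v$ sum to zero,
$$\widehat v(b)-\widehat v(a)=v_{(a,b]}\qquad\text{for all }a\neq b.$$
In particular $v_i=\widehat v(i)-\widehat v(i-1)$, so $v\mapsto\widehat v$ identifies $\mathcal H_{0,n}$ with the space of real functions on $[n]$ modulo constants. For $x\in\mathcal H_{k,n}$ and $I\in\binom{[n]}k$, put
$$f_I^x=\widehat{x-e_I},\qquad M_I(x)=\{a\in[n]: f_I^x(a)=\min f_I^x\}.$$
The definition of a plate now reads
\begin{equation}\label{eq:plate}
x\in e_I+\Pi_a\quad\Longleftrightarrow\quad a\in M_I(x),
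\end{equation}
and $x$ is interior to $e_I+\Pi_a$ exactly when $M_I(x)=\{a\}$. Thus the $n$ cones $e_I+\Pi_a$ cover $\mathcal H_{k,n}$, and their interiors are the connected components of the complement of $\beta_I$.

Let $\mathcal C\subseteq\binom{[n]}{k}$. By the above, the \emph{chambers}, or maximal cells, of the subdivision of $\Delta_{k,n}$ induced by $\{\beta_I:I\in\mathcal C\}$ are the $(n-1)$-dimensional polytopes of the form
\begin{equation}\label{eq:chamber}
P=\Delta_{k,n}\cap\bigcap_{I\in\mathcal C}(e_I+\Pi_{a_I}),\qquad a_I\in[n].
\end{equation}
They cover $\Delta_{k,n}$, since their union is closed and dense in it.

A polytope in $\Delta_{k,n}$ is a \emph{matroid polytope} if and only if its vertices are vertices of $\Delta_{k,n}$ and its edges are parallel to roots $e_i-e_j$ \cite{GGMS}. It is a \emph{positroid polytope} if, in addition, it is cut out in $\mathcal H_{k,n}$ by bounds on sums $x_{(a,b]}$. This is the meaning of the term in \cite{Early}, and it agrees with the usual one by \cite[Theorem 2.1]{LP2}. A subdivision is called a matroid or positroid subdivision when all its chambers are of that kind.

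\section{Chambers and chord graphs}\label{sec:faces}

Fix an arbitrary collection $\mathcal C\subseteq\binom{[n]}{k}$.

\begin{defn}
For $x\in\Delta_{k,n}$, the graph $G(x)$ has vertex set $[n]$ and the following edges, which we call \emph{chords}:
\begin{itemize}
\item $\{i-1,i\}$, whenever $x_i\in\{0,1\}$;
\item $\{a,b\}$, whenever $a\ne b$ both lie in $M_I(x)$ for some $I\in\mathcal C$.
\end{itemize}
\end{defn}

Two disjoint sets $A,B\subseteq[n]$ \emph{cross} if there are $a,c\in A$ and $b,d\in B$ such that $a,b,c,d$ are distinct and occur in this order around the circle. Note that a nonempty proper subset of $[n]$ crosses its complement if and only if it is not a cyclic interval.

\begin{lem}\label{lem:faces}
Let $x$ be a point in the relative interior of a face $F$ of a chamber.
\begin{enumerate}
\item The graph $G(x)$ has $\dim F+1$ connected components.
\item If $G(x)$ is connected, then $x$ is a vertex of $\Delta_{k,n}$.
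\item If $G(x)$ has two components $A$ and $B$, then the edge $F$ is parallel to a root if and only if $A$ and $B$ do not cross.
\end{enumerate}
\end{lem}

\begin{proof}
The chamber \eqref{eq:chamber} consists of the points $z\in\mathcal H_{k,n}$ with
$$0\le z_i\le1\quad(i\in[n]),\qquad f_I^z(b)\ge f_I^z(a_I)\quad(I\in\mathcal C,\ b\in[n]).$$
The affine span of $F$ is obtained by imposing equality in those inequalities that are tight at $x$. They are the ones with $x_i\in\{0,1\}$ and, since $a_I\in M_I(x)$, the ones with $b\in M_I(x)$. So $v\in\mathcal H_{0,n}$ is parallel to $F$ if and only if $\widehat v(i)=\widehat v(i-1)$ whenever $x_i\in\{0,1\}$ and $\widehat v$ is constant on each $M_I(x)$. This says that $\widehat v$ is constant on each component of $G(x)$, and (1) follows.

For (2), put $y_a=x_1+\cdots+x_a$, so that $y_b-y_a\equiv x_{(a,b]}$ modulo $\mathbb Z$. This difference is an integer for every chord $\{a,b\}$: that is clear for chords of the first kind, and $x_{(a,b]}=|I\cap(a,b]|$ when $a,b\in M_I(x)$. As $y_n=k$ and $G(x)$ is connected, every $y_a$ is an integer, and hence so is every $x_i$.

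For (3), let $\chi$ be the indicator function of $A$. By the first paragraph, $F$ is parallel to the vector with coordinates $\chi(i)-\chi(i-1)$. This vector has one entry $1$ and one entry $-1$ for each maximal cyclic interval of $A$. It is therefore parallel to a root exactly when $A$ is a single cyclic interval.
\end{proof}

\section{Weak separation prevents crossings}\label{sec:main}

\begin{defn}[\cite{LZ}]
Two sets $I,J\in\binom{[n]}k$ are \emph{weakly separated} if $I\setminus J$ and $J\setminus I$ do not cross. A collection is weakly separated if every two of its members are.
\end{defn}

\begin{lem}\label{lem:pair}
Let $I,J\in\binom{[n]}{k}$.
\begin{enumerate}
\item If $M_I(x)$ and $M_J(x)$ are disjoint and cross for some $x$, then $I$ and $J$ are not weakly separated.
\item If $I$ and $J$ are not weakly separated, then there is a point $x\in\Delta_{k,n}$, not a vertex, for which $M_I(x)$ and $M_J(x)$ are complementary and cross.
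\end{enumerate}
\end{lem}

\begin{proof}
The difference
$$g=f_I^x-f_J^x=\widehat{e_J-e_I}$$
does not depend on $x$. Its step $g(i)-g(i-1)$ equals $1$ for $i\in J\setminus I$, equals $-1$ for $i\in I\setminus J$, and is zero otherwise.

(1) If $p\in M_I(x)$ and $q\in M_J(x)$, then $f_I^x(p)<f_I^x(q)$ and $f_J^x(p)>f_J^x(q)$ by disjointness, so $g(p)<g(q)$. Take $a,b,c,d$ in cyclic order with $a,c\in M_I(x)$ and $b,d\in M_J(x)$. Then
$$g(a)<g(b)>g(c)<g(d)>g(a).$$
Hence $(a,b]$ and $(c,d]$ meet $J\setminus I$, while $(b,c]$ and $(d,a]$ meet $I\setminus J$. So these two sets cross.

(2) Let $g$ attain its minimum at $p$ and its maximum at $q$, and walk from $p$ to $q$ along each of the two arcs of the circle. If $g$ never decreased on either walk, we would have $J\setminus I\subseteq(p,q]$ and $I\setminus J\subseteq(q,p]$, and $I,J$ would be weakly separated. So one of the walks has a step, from $r$ to $s$ say, with $g(s)<g(r)$. Put
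$$t=g(r)-\tfrac12,\qquad A=\{a:g(a)<t\},\qquad B=\{a:g(a)>t\}.$$
The sets $A$ and $B$ are complementary. They cross, because the walk visits $p\in A$, $r\in B$, $s\in A$, $q\in B$ in this order.

Let $x\in\mathcal H_{k,n}$ be the point with $f_I^x=\max(g-t,0)$ up to an additive constant. Then $f_J^x=f_I^x-g$ equals $\max(t-g,0)$ up to a constant, so $M_I(x)=A$ and $M_J(x)=B$. Taking consecutive differences of $f_I^x$ gives
$$x_i=\begin{cases}(e_I)_i&\text{if }i-1,i\in A,\\ (e_J)_i&\text{if }i-1,i\in B,\\ 1/2&\text{otherwise.}\end{cases}$$
Thus $x\in\Delta_{k,n}$. The last case occurs, so $x$ is not a vertex.
\end{proof}

\begin{thm}[Early \cite{Early}]\label{thm:main}
Let $\mathcal C\subseteq\binom{[n]}{k}$. The subdivision of $\Delta_{k,n}$ induced by the blades $\beta_I$, $I\in\mathcal C$, is a matroid subdivision if and only if $\mathcal C$ is weakly separated. In that case it is a positroid subdivision.
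\end{thm}

\begin{proof}
Suppose that $I,J\in\mathcal C$ are not weakly separated. Take $x$ from Lemma \ref{lem:pair}(2), and a chamber $P$ containing it. The complementary sets $M_I(x)$ and $M_J(x)$ are cliques of $G(x)$, and $G(x)$ is disconnected by Lemma \ref{lem:faces}(2). So these two sets are its components. They cross, and therefore $x$ lies on an edge of $P$ that is not parallel to a root, by Lemma \ref{lem:faces}(1) and (3).

Conversely, suppose that some chamber is not a matroid polytope. Its vertices are vertices of $\Delta_{k,n}$ by Lemma \ref{lem:faces}(1) and (2), so it has an edge that is not parallel to a root. Let $x$ be the midpoint of this edge. Then $G(x)$ has two components $A,B$, and some $\{a,c\}\subseteq A$ crosses some $\{b,d\}\subseteq B$.

A path in $G(x)$ from $a$ to $c$ avoids $b$ and $d$, and it passes from one of the two arcs between them to the other. So it contains a chord $\{a',c'\}\subseteq A$ crossing $\{b,d\}$. For the same reason, a path from $b$ to $d$ contains a chord $\{b',d'\}\subseteq B$ crossing $\{a',c'\}$. A chord of the form $\{i-1,i\}$ crosses nothing, so there are $I,J\in\mathcal C$ with
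$$\{a',c'\}\subseteq M_I(x)\subseteq A,\qquad\{b',d'\}\subseteq M_J(x)\subseteq B.$$
By Lemma \ref{lem:pair}(1), $I$ and $J$ are not weakly separated.

The last assertion holds because every inequality in \eqref{eq:chamber} is a bound on a sum $x_{(a,b]}$.
\end{proof}

\begin{example}
In $\Delta_{2,4}$, take $I=\{1,3\}$ and $J=\{2,4\}$. Then $g=(-1,0,-1,0)$ and $t=-\frac12$, and $x$ is the center of the octahedron. For $\mathcal C=\{I,J\}$ the graph $G(x)$ consists of the crossing chords $\{1,3\}$ and $\{2,4\}$, and the bad edge is the diagonal from $e_{13}$ to $e_{24}$. For $\mathcal C=\{I\}$ only the first chord remains. There are then three components, and $x$ is interior to a two-dimensional face.
\end{example}

\begin{example}
The bad edge need not join $e_I$ to $e_J$. In $\Delta_{3,6}$, take $I=\{3,5,6\}$ and $J=\{1,2,4\}$. Then $g=(1,2,1,2,1,0)$ and $t=\frac32$, which gives
$$x=(0,\tfrac12,\tfrac12,\tfrac12,\tfrac12,1),\qquad M_I(x)=\{1,3,5,6\},\qquad M_J(x)=\{2,4\}.$$
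So the segment from $e_{246}$ to $e_{356}$ is an edge of a chamber in every arrangement that includes $\beta_{356}$ and $\beta_{124}$.
\end{example}

\section{From one blade to a multi-split}\label{sec:one}

We finish with the subdivision induced by a single blade, which is the starting point of the proof in \cite{Early}. Let $a_1,\ldots,a_\ell$ be the last elements of the maximal cyclic intervals of $I\in\binom{[n]}{k}$, in cyclic order, with subscripts read modulo $\ell$. Put $S_j=(a_{j-1},a_j]$, or $S_1=[n]$ if $\ell=1$, and put $s_j=|I\cap S_j|$. Then $1\le s_j\le|S_j|-1$.

\begin{cor}[Early \cite{Early}]\label{cor:one}
The chambers cut from $\Delta_{k,n}$ by $\beta_I$ are the $\ell$ matroid polytopes
$$P_j=\{x\in\Delta_{k,n}: x_{S_{j+1}\cup\cdots\cup S_{j+r}}\ge s_{j+1}+\cdots+s_{j+r}\text{ for }1\le r<\ell\}.$$
They form an $\ell$-split: their intersection has codimension $\ell-1$, and every strictly coarser subdivision is trivial. In particular, there is only one chamber exactly when $I$ is a cyclic interval.
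\end{cor}

\begin{proof}
For $x\in\Delta_{k,n}$, the step $f_I^x(i)-f_I^x(i-1)=x_i-(e_I)_i$ is nonpositive for $i\in I$ and nonnegative for $i\notin I$, and it is never zero if $x$ is an interior point. So $M_I(x)$ always meets $\{a_1,\ldots,a_\ell\}$, and it is contained in this set when $x$ is interior. By \eqref{eq:plate}, every chamber is therefore one of the sets
$$\Delta_{k,n}\cap(e_I+\Pi_{a_j})=\{x\in\Delta_{k,n}:f_I^x(a_h)\ge f_I^x(a_j)\text{ for all }h\}=P_j.$$

Let $z$ be the interior point with $z_i=s_j/|S_j|$ for $i\in S_j$. The values $f_I^z(a_j)$ are all equal. Hence, for small $v\in\mathcal H_{0,n}$, we have $z+v\in P_j$ if and only if $\widehat v(a_j)$ is least among $\widehat v(a_1),\ldots,\widehat v(a_\ell)$. It follows that the $P_j$ are distinct and full-dimensional, and that they meet in codimension $\ell-1$. They are matroid polytopes by Theorem \ref{thm:main}.

Finally, let a cell $Q$ of a coarser subdivision contain $P_j$ and $P_h$, with $j\ne h$. Given a small $v$, put $c=\max\widehat v-\min\widehat v$, and let $\delta_a$ be the indicator function of $\{a\}$. The two functions $\widehat v\pm c(\delta_{a_h}-\delta_{a_j})$ attain their minima at $a_j$ and $a_h$ respectively. So $z+v$ is the midpoint of a point of $P_j$ and a point of $P_h$. By convexity $Q$ contains a neighborhood of $z$. It then meets the interior of every chamber, and so $Q=\Delta_{k,n}$.
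\end{proof}

\begin{rem}
In the notation of \cite{Early}, Corollary \ref{cor:one} says that $\beta_I$ and the blade $(((S_1)_{s_1},\ldots,(S_\ell)_{s_\ell}))$ induce the same subdivision, that is, they agree in the interior of $\Delta_{k,n}$. The equality of the two blades on $\Delta_{k,n}$ stated there should be read in this sense, since they can differ on the boundary. For instance, in $\Delta_{2,5}$ the vertex $e_{23}$ lies on $\beta_{35}$ but not on the hyperplane $x_1+x_2+x_3=1$.
\end{rem}

\end{document}
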